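\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Pigeonhole Proof of Opening-Move Uniqueness\\ in Three-Row Chomp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974 Gale asked whether a Chomp rectangle can have more than one winning
opening move \cite{Gale1974}. Some rectangles do, but Sheiner recently proved
that those with three rows never do \cite{Sheiner2026}. His proof analyzes
the mex recurrence of Brouwer, Horv\'ath, Moln\'ar-S\'aska, and Szab\'o
\cite{BrouwerEtAl2005}.

We give a one-page proof from the rules of the game, using only strategy
stealing and a single application of the pigeonhole principle. We show that
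an injection in Sheiner's argument extends to one more point, after which its
domain is larger than its target. This makes the recurrence, and the function
it computes, unnecessary.
\end{abstract}

\section{Introduction}

In Gale's game of Chomp \cite{Gale1974}, two players take turns choosing a
remaining square of a rectangular board and removing all squares weakly below
and weakly to the right of it. Whoever takes the top left square loses.
Equivalently, and this is our convention, that square may not be taken, and a
player with no move loses. With three rows, a position is a triple $[p,q,r]$
of row lengths, where $p\ge q\ge r\ge 0$ and $p\ge 1$. A move cuts one row to
a smaller length $k$, so the \emph{options} of $[p,q,r]$ are
\[
\begin{array}{lll}
\text{first row:}  & [k,\min(k,q),\min(k,r)], & 1\le k<p,\\[2pt]
\text{second row:} & [p,k,\min(k,r)],         & 0\le k<q,\\[2pt]
\text{third row:}  & [p,q,k],                 & 0\le k<r.
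\end{array}
\]
A \emph{$P$-position} is one in which the player to move loses under best
play. A move is \emph{winning} if it leads to a $P$-position.

Gale reported that the $3\times n$ board has just one winning opening move for
each $n\le100$, and asked about general rectangles. The $8\times10$ board has
two \cite{BrouwerEtAl2005}, and Padhi found that the $10\times42$ board has
three \cite{Padhi2026}. For three rows, Zeilberger \cite{Zeilberger2001} and
Brouwer et al.\ \cite{BrouwerEtAl2005} gave algorithms for the $P$-positions.
The latter authors encode them by a function $f(q,r)$ that satisfies a
two-branch recurrence involving a minimum excluded value (mex). From that
recurrence Sheiner \cite{Sheiner2026} obtained the theorem below. His is the
only earlier proof we know.

Our proof builds on an idea of his. Lemma~\ref{lem:count} is essentially his
row-start propagation lemma \cite[Lemma~4.2]{Sheiner2026}, stated for
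positions, and it is put to the same use. The choice of a largest
counterexample $q$ and the map $t\mapsto u_t$ in its proof come from
\cite[Lemmas~3.1 and~4.2]{Sheiner2026}. There the map is a permutation of
$\{q+1,\ldots,n-1\}$. It shows that an interval of values is blocked, which
bounds a mex from below, and a contradiction is then drawn from both branches
of the recurrence.

The new step is to count the assumed $P$-position $[n,n,r]$ along with the
others, as the index $t=n$. The map then injects $n-q$ points into $n-q-1$
points, which is already a contradiction. We therefore need neither the
function $f$ and its existence proof, nor the recurrence, nor the mex-cell and
rightmost-hole lemmas. Working with positions also removes Sheiner's second
counting argument, for the maximality of $f$ on the diagonal.

\begin{theorem}[Sheiner]\label{thm:main}
Let $n\ge1$. Exactly one move from the rectangle $[n,n,n]$ is winning.
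\end{theorem}

The proof that follows assumes no result from the literature.

\section{The \texorpdfstring{$P$}{P}-positions}

Since the game is finite, a position is a $P$-position if and only if none of
its options is. If two positions differ in exactly one coordinate, then the
smaller is an option of the larger. Hence
\begin{equation}\label{eq:line}
\text{two $P$-positions that agree in two coordinates are equal.}
\end{equation}
We also recall Gale's argument \cite{Gale1974}.

\begin{lemma}[Strategy stealing]\label{lem:steal}
No rectangle $[m,m,m]$ with $m\ge1$ is a $P$-position.
\end{lemma}

\begin{proof}
Either $[m,m,m-1]$ or one of its options is a $P$-position, and all of these
are options of $[m,m,m]$.
\end{proof}

\section{A counting principle}

\begin{lemma}[Pigeonhole lemma]\label{lem:count}
Let $[n,n,r]$ be a $P$-position. For every $q$ with $r\le q\le n$, there is an
$s\le r$ such that $[n,q,s]$ is a $P$-position.
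\end{lemma}

\begin{proof}
Otherwise take the largest $q$ for which this fails. Then $q<n$, and for each
$t$ with $q<t\le n$ there is a $P$-position
\[
        X_t=[n,t,s_t],\qquad s_t\le r\le q.
\]
By the choice of $q$, the position $[n,q,s_t]$ is not a $P$-position, so it has
a winning move. Again by the choice of $q$, that move is not in the third row.
Nor can it cut the second row to a length $k<q$, or the first row to a length
$k\le q$, because the results
\[
        [n,k,\min(k,s_t)]\qquad\text{and}\qquad[k,k,\min(k,s_t)]
\]
are options of the $P$-position $X_t$. The move therefore leads to a
$P$-position
\[
        Y_t=[u_t,q,s_t],\qquad q<u_t<n.
\]
The $s_t$ are distinct, by \eqref{eq:line} applied to the $X_t$. Hence the
$u_t$ are distinct, by \eqref{eq:line} applied to the $Y_t$. Thus
$u_{q+1},\ldots,u_n$ are $n-q$ distinct integers strictly between $q$ and $n$,
and there are only $n-q-1$ such integers.
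\end{proof}

\section{Separating second-row and third-row moves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:steal}, some option of $[n,n,n]$ is a $P$-position, and no
such option has the form $[k,k,k]$. The other options form two families,
\[
        [n,a,a]\quad(0\le a<n)
        \qquad\text{and}\qquad
        [n,n,r]\quad(0\le r<n).
\]
Of two members of the same family, the smaller is an option of the larger, so
each family contains at most one $P$-position.

Suppose that both families contain one, say $[n,a,a]$ and $[n,n,r]$. If
$a\le r$, then $[n,a,a]$ is an option of $[n,n,r]$, which is impossible. If
$a>r$, then Lemma~\ref{lem:count} gives a $P$-position $[n,a,s]$ with
$s\le r<a$. It is an option of $[n,a,a]$, which is also impossible. So exactly
one option of $[n,n,n]$ is a $P$-position. Different moves give different
options, and the theorem follows.
\end{proof}

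We also recover \cite[Corollary~4.5]{Sheiner2026}. The sets $D$ and $S$ below
consist of the terms of the sequences A029900 and A029901, respectively
\cite{OEIS}.

\begin{corollary}[Complementarity]\label{cor:rows}
The sets
\begin{align*}
 D&=\{n\ge1: [n,a,a]\text{ is a $P$-position for some }a<n\},\\
 S&=\{n\ge1: [n,n,r]\text{ is a $P$-position for some }r<n\}
\end{align*}
partition the positive integers. The winning move from $[n,n,n]$ is in the
second row if $n\in D$, and in the third row if $n\in S$.
\end{corollary}

\begin{proof}
The two families above come from second-row and third-row moves, respectively,
and we showed that exactly one of them contains a $P$-position.
\end{proof}

\section*{Acknowledgements}
This note was written by an AI system, starting from Sheiner's paper. The
proof relies on no computation and has not been checked in a proof assistant.

\begin{thebibliography}{9}

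\bibitem{BrouwerEtAl2005}
A.~E. Brouwer, G.~Horv\'ath, I.~Moln\'ar-S\'aska, and C.~Szab\'o,
On three-rowed Chomp,
\emph{Integers} \textbf{5} (2005), \#G07.

\bibitem{Gale1974}
D.~Gale,
A curious Nim-type game,
\emph{Amer. Math. Monthly} \textbf{81} (1974), 876--879.

\bibitem{OEIS}
OEIS Foundation,
\emph{The On-Line Encyclopedia of Integer Sequences},
entries A029900 and A029901, \url{https://oeis.org}.

\bibitem{Padhi2026}
J.~S. Padhi,
Solutions to five challenge problems in enumerative and algorithmic
combinatorics, with an account of the human--machine methodology employed,
arXiv:2608.11290 (2026).

\bibitem{Sheiner2026}
E.~Sheiner,
Unique winning opening move in three-row Chomp,
arXiv:2605.23837 (2026).

\bibitem{Zeilberger2001}
D.~Zeilberger,
Three-rowed CHOMP,
\emph{Adv. in Appl. Math.} \textbf{26} (2001), 168--179.

\end{thebibliography}

\end{document}
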